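# The jump to chaos in the α-Gauss-logistic map: Robust chaos and a sharp Cauchy law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The α-Gauss-logistic map is $x_{t+1}=r x_t^{1-\alpha}(1-x_t) \bmod 1$. Simulations indicate that for $1<\alpha<2$ it jumps from a fixed point into chaos without periodic windows, and that its invariant density near the jump is a $q$-Gaussian with $q=2$, that is, a Cauchy density. This shape has been conjectured to be universal. We determine the regime diagram rigorously for all $\alpha>1$ and $r>0$. We then prove the conjecture for maps with full branches and bounded distortion whose fixed point loses stability through a nondegenerate multiplier $-1$. At distance $\epsilon$ from the jump, the invariant density is a Cauchy kernel, with poles on a complex 2-cycle, plus a remainder that is uniformly $O(\sqrt\epsilon)$. Degenerate jumps have limit laws that are not $q$-Gaussians. For the α-Gauss-logistic and α-Gauss maps we find the width in closed form, show that the error $\sqrt\epsilon$ is optimal, and prove that the Lyapunov exponent is asymptotically proportional to $\sqrt\epsilon$.

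## I. Introduction

Simple deterministic systems can become chaotic in different ways. The logistic map [1] does so gradually, through period doublings, and its chaotic range is interrupted by periodic windows. The α-Gauss map

$$x_{t+1}=x_t^{-\alpha}-\lfloor x_t^{-\alpha}\rfloor \tag{1}$$

of Beck, Tirnakli and Tsallis [2] appears to pass from a fixed point to chaos in a single step. Those authors fitted the invariant density near the transition with a Cauchy density. On heuristic grounds, they conjectured that this shape is universal for such jumps in maps with infinitely many branches.

Pires, Tsallis and Curado [3] composed the two maps and calculated the curve on which the fixed point loses stability. For $1<\alpha<2$, their simulations show a jump into *robust chaos*, meaning chaos without periodic windows [4], and again a Cauchy density. These observations raise the question addressed here: is the Cauchy law true, how accurate is it, and which maps obey it?

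We prove the regime diagrams of both maps (Results 1–3) and classify the limit laws at the jump (Result 4). The main result is the Cauchy law with a uniform error bound (Result 5), which is sharp for both maps (Result 6).

The jump is an instance of type-III intermittency [5]. In that setting, a density proportional to $1/(\epsilon+u^{2\nu})$ was obtained heuristically by Manneville and by Cavalcante and Rios Leite [6], and a square-root law for the Lyapunov exponent was predicted in Ref. [5]. The role of a positive Schwarzian derivative in robust chaos was noted for other maps in Ref. [7]. Exactly invariant Cauchy densities, attached to complex fixed points, occur for inner functions [8], including the generalized Boole maps solved by Umeno and Okubo [9]. The maps considered here lack that exact structure. The closest rigorous work is that of Thaler [10], who estimated the infinite invariant density of a single map with a neutral fixed point. Section III D adapts his method and makes it uniform in the parameter.

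We treat $\alpha>1$ only. For $\alpha=1$, the substitution $x\mapsto1-x$ gives the negative β-transformation, whose gaps were described by Liao and Steiner [11].

Section II defines the model and Sec. III develops the general theory. Sections IV and V treat $\alpha\ge2$ and the α-Gauss map. Section VI deals with the jump, and Sec. VII concludes.

## II. The α-Gauss-logistic map

On $I=[0,1]$, the α-Gauss-logistic (αGL) map is

$$f(x)=g(x)-\lfloor g(x)\rfloor,\qquad g(x)=r x^{1-\alpha}(1-x), \tag{2}$$

with $\alpha>1$ and $r>0$. We ignore the countably many points whose orbits reach $0$. With $A=\alpha-1$ and $B=2-\alpha$,

$$g'(x)=-r x^{-\alpha}\,[A(1-x)+x]. \tag{3}$$

Thus $g$ is a decreasing bijection from $(0,1]$ to $[0,\infty)$, and every branch of $f$ is full, that is, onto $I$. The inverse branches are $\psi_n(y)=g^{-1}(y+n)$, $n\ge0$. We call $\psi=\psi_0$ the *central* branch. The letters $C$ and $c$ denote positive constants that may change from line to line.

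From (3), $|x^jg^{(j+1)}|\le C_j|g'|$ and $x|g'|\ge r\min(A,1)$. The ratios $g^{(j+1)}/(g')^{j+1}$ are therefore bounded. Since $\psi_n^{(j+1)}/\psi_n'$ is a polynomial in such ratios,

$$|\psi_n^{(j+1)}|\le C_j|\psi_n'|, \tag{4}$$

uniformly in $n$ and locally uniformly in $r$.

For a composition $\Psi=\psi_{n_t}\circ\cdots\circ\psi_{n_1}$, let $\Psi_i=\psi_{n_i}\circ\cdots\circ\psi_{n_1}$, with $\Psi_0$ the identity. The chain rule gives

$$\frac{\Psi''}{\Psi'}=\sum_{i=0}^{t-1}N_{n_{i+1}}(\Psi_i)\,\Psi_i',\qquad N_n=\frac{\psi_n''}{\psi_n'}. \tag{5}$$

We use the following classical theorem [12].

**(F)** *Let a map of $I$ have countably many full $C^2$ branches covering $I$ up to a null set. Suppose that $\sup_n|N_n|\le C$, and that all $t$-fold compositions satisfy $|\Psi'|\le C\kappa^t$ with $\kappa<1$. Then the map has a unique invariant probability density. This density is Lipschitz, strictly positive and ergodic, and correlations of Lipschitz observables decay exponentially.*

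## III. General case

### A. Fixed point

The central branch has one fixed point $p$. Writing $m=|g'(p)|$, we have

$$r=\frac{p^\alpha}{1-p},\qquad m=A+\frac{p}{1-p}. \tag{6}$$

Both expressions increase with $p$. Let $1<\alpha<2$. Then $m-1$ has the sign of $r-r^*$, where, as found in Ref. [3],

$$r^*=(2-\alpha)^\alpha(3-\alpha)^{1-\alpha},\qquad p(r^*)=\frac{B}{1+B}. \tag{7}$$

Let $Sg=g'''/g'-\frac32(g''/g')^2$ be the Schwarzian derivative. With $\tau=Bx/(A+Bx)$, differentiation gives

$$-\frac{xg''}{g'}=\alpha-\tau,\qquad 2x^2Sg=\alpha B+2\alpha\tau-3\tau^2. \tag{8}$$

Since $0<\tau\le B<1<\alpha$,

$$0<-\frac{xg''}{g'}\le2,\qquad Sg>0. \tag{9}$$

### B. Lyapunov exponent

For a positive continuous weight $v$ on $I$, define the stretching factor

$$\sigma(x)=|f'(x)|\,\frac{v(f(x))}{v(x)}.$$

The product of $\sigma$ along an orbit differs from $|(f^t)'|$ by a bounded factor. Hence the Lyapunov exponent $\lambda$ is the time average of $\ln\sigma$.

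Take $v=(x+s)^{-2}$ with $s>0$. Then

$$\sigma=\omega\left(\frac{g+s}{f+s}\right)^2\ge\omega,\qquad \omega(x)=|g'(x)|\left(\frac{x+s}{g(x)+s}\right)^2. \tag{10}$$

In the coordinate $X=1/(x+s)$, the function $g$ becomes a function $G$ with $|G'|=\omega$. Möbius changes of coordinate preserve the sign of the Schwarzian, and $(|G'|^{-1/2})''=-\frac12|G'|^{-1/2}SG$ [13]. Consequently, **$\omega^{-1/2}$ is a strictly concave function of $X$.**

Choose $s$ by

$$p+s=2(1+m)\,|g'(p)/g''(p)|.$$

By (9), $s>0$. This choice gives

$$(\ln\omega)'(p)=\frac{g''(p)}{g'(p)}+\frac{2(1+m)}{p+s}=0.$$

By concavity, $\omega$ has its strict global minimum $m$ at $p$. Therefore

$$\sigma(x)>m\ \ (x\ne p),\qquad \sigma\ge m\left(\frac{2+s}{1+s}\right)^2\ \text{off the central branch}. \tag{11}$$

If $m>1$, every periodic orbit is repelling and (F) applies. The invariant density $\rho$ gives $\lambda=\int\rho\ln\sigma\ge\ln m$ for almost every orbit. The integral is finite because $\ln\sigma\le C(1+|\ln x|)$.

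### C. Regular regime

Suppose $m<1$, and let $\Theta=\psi\circ\psi$. This map is increasing, $\Theta(0)>0$, and $\Theta(y)<y$ just to the left of $p$. Let $x_1$ be its largest fixed point in $(0,p)$, and put $x_2=\psi(x_1)$. The interval $U=(x_1,x_2)$ satisfies $f(U)=U$, and all its points converge to $p$.

We now choose $s$ differently. By (9), $1<g'(x_1)/g'(x_2)\le(x_2/x_1)^2$. There is therefore an $s>0$ with

$$\left(\frac{x_2+s}{x_1+s}\right)^4=\frac{g'(x_1)}{g'(x_2)}.$$

This says that $\omega(x_1)=\omega(x_2)=:\omega_*$. By strict concavity, $\omega<\omega_*$ in $U$ and $\omega\ge\omega_*$ outside $U$. Because $g$ maps $U$ onto itself, the mean of $\omega$ over $U$ in the coordinate $X$ is $1$. Hence $\omega_*>1$.

Let $Y_1=[0,x_1]$ and $Y_2=[x_2,1]$. Each inverse branch maps each $Y_i$ into $Y_1$ or $Y_2$, so $t$-fold compositions satisfy $|\Psi'|\le C\omega_*^{-t}$ there. By (4) and (5), they have uniformly bounded distortion on each $Y_i$.

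The set $E_t=\{x:f^t(x)\notin U\}$ is the union of the intervals $\Psi(Y_i)$. The subintervals $\psi_1(U)\subset Y_1$ and $\psi\psi_1(U)\subset Y_2$ enter $U$ within two steps. Bounded distortion then gives $|E_{t+2}|\le(1-c)|E_t|$, so almost every orbit enters $U$. We have proved:

**Result 1.** *Let $1<\alpha<2$.*

- *If $r<r^*$, almost every orbit converges to $p$, and $\lambda=\ln m<0$.*
- *If $r>r^*$, all periodic orbits are repelling. There is a unique invariant density, which is strictly positive and exponentially mixing, and $\lambda\ge\ln m>0$.*

### D. Invariant density

To study universality, we enlarge the class of maps. Let $f$ have inverse branches $\psi=\psi_0,\psi_1,\dots$, at least two and at most countably many. Each is a $C^3$ diffeomorphism of $I$ onto a subinterval. These subintervals have disjoint interiors and cover $I$ up to a null set.

A family of such maps is *admissible* if the following hold with common constants $C$ and $\kappa<1$.

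- **(H1)** $|\psi_n''|+|\psi_n'''|\le C|\psi_n'|$ for all $n$.
- **(H2)** The iterates $\psi^k(y)$ converge to a fixed point $p$, the same for all $y\in I$.
- **(H3)** A composition with $j\ge0$ noncentral factors satisfies $|\Psi'|\le C\kappa^j$.

The αGL maps with $r$ in a compact subset of $[r^*,\infty)$ are admissible. Indeed, (4) gives (H1), and (11) gives (H3). Also by (11), $\psi$ strictly shortens distances measured with $v$, which gives (H2). All estimates below are uniform over an admissible family.

*Step 1: the jump transformation.* By (H2), the intervals $\psi^k\psi_n(I)$, with $k\ge0$ and $n\ge1$, partition $I$ up to a null set. Define $T=f^{k+1}$ on $\psi^k\psi_n(I)$.

By (H1), the variation of $\ln|(\psi^k\psi_n)'|$ over $I$ is at most $C(1+\sum_{i<k}|\psi^i\psi_n(I)|)\le2C$. Thus $|(\psi^k\psi_n)'|\le C|\psi^k\psi_n(I)|$, and $\sum_k|(\psi^k\psi_n)'|\le C$.

Let $\Psi$ be a composition of inverse branches of $T$. Cutting it at its noncentral factors and using (H3), we obtain $\sum_i|\Psi_i'|\le1+C\sum_j\kappa^j\le C$. Equation (5) then gives $|\Psi''|\le C|\Psi'|$. The same bound holds for every $\Psi_i$, so differentiating (5) gives $|\Psi'''|\le C|\Psi'|$.

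By (F), $T$ has a unique invariant density $\phi$, which is ergodic. The iterates of the uniform density under $T$ are the sums $\sum_\Psi|\Psi'|$. They have integral $1$, and their first two derivatives are bounded by $C$ times their value. By the Arzelà–Ascoli theorem, their Cesàro means accumulate on an invariant density, necessarily $\phi$. Hence

$$c\le\phi\le C,\qquad |\phi'|\le C,\qquad \operatorname{Lip}(\phi')\le C. \tag{12}$$

*Step 2: return to $f$.* Put

$$L\varphi=|\psi'|\,\varphi\circ\psi,\qquad R\varphi=\sum_{n\ge1}|\psi_n'|\,\varphi\circ\psi_n.$$

The Perron–Frobenius operators of $f$ and $T$ are $L+R$ and $R\sum_kL^k$. Therefore

$$h=\sum_{k\ge0}L^k\phi \tag{13}$$

satisfies $Rh=\phi$ and $h=Lh+Rh$. Every $f$-invariant set is $T$-invariant, so $f$ is ergodic. When $h$ is integrable, $\rho=h/\int h$ is thus the unique invariant density.

*Step 3: summing the series.* Let $\Theta=\psi\circ\psi$ and

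$$W(y)=\frac{y-\Theta(y)}{y-p}.$$

For $y\ne p$, the points $y_k=\Theta^k(y)$ tend monotonically to $p$, and $W(y)>0$. The intervals $J_k$ between $y_k$ and $y_{k+1}$ tile the interval between $p$ and $y$.

The variation of $\ln(\Theta^k)'$ over $J_0$ is at most $C\sum_i|J_i|=C|y-p|$. Hence

$$(\Theta^k)'(y)=\frac{|J_k|}{|J_0|}\,e^{O(|y-p|)},\qquad \sum_k\frac{|J_k|}{|J_0|}=\frac1{W(y)}.$$

Pairing consecutive terms gives $\sum_kL^k\varphi(y)=\sum_k(\Theta^k)'(y)\,(\varphi+L\varphi)(y_k)$. For $\varphi=\phi$ and for $\varphi=1$, the function $\ln(\varphi+L\varphi)$ is uniformly Lipschitz. We conclude that

$$h(y)=\frac{(1+|\psi'(p)|)\,\phi(p)}{W(y)}\,e^{O(|y-p|)},\qquad \sum_kL^k1\le\frac CW. \tag{14}$$

The same calculation bounds the tail of the series:

$$\sum_{k\ge2K}L^k\phi(y)\le C\,\frac{|y_K-p|}{|y-y_1|}. \tag{15}$$

## IV. Special Case I: α ≥ 2

Here $A\ge1$, and we use the weight $v=1/(x+s)$ with $s=r/A$. From (3),

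$$x|g'(x)|=Ag(x)+rx^{2-\alpha}\ge A\,(g(x)+s). \tag{16}$$

Thus $\sigma\ge A(x+s)/x\ge A+r>1$. Theorem (F) applies, and $\lambda\ge\ln(A+r)$.

Now fix $\alpha>2$ and let $r\to0$. In the rest of this section, constants do not depend on $r$. Inequality (16) gives

$$|N_n(y)|\le\frac{C}{y+n+s},\qquad \frac{|\psi_n'(y)|}{\psi_n(y)+s}\le\frac1{A(y+n+s)}.$$

If $n_1\ge1$, it follows that $|\Psi_i'|/(\Psi_i+s)\le A^{-i}$ for $i\ge1$. The sum (5) is then at most $C\sum_iA^{-i}$, so $c\le\phi\le C$ uniformly in $r$.

Contraction in the weight $v$ also gives $|\psi^k(I)|\le\min\{1,(1+s)A^{-k}\ln(1+1/s)\}$. Therefore

$$\int h=\sum_k\int_{\psi^k(I)}\phi\le C\ln\ln(1/r).$$

The map sends $[1/2,1]$ into $[0,2^Ar]$. By invariance, $h$ has mass at least $c$ on the latter interval. There $\sigma\ge rx^{-\alpha}s/(1+s)\ge c\,r^{2-\alpha}$, while $\sigma>1$ everywhere. Hence $\lambda\ge c\ln(1/r)/\ln\ln(1/r)$ for small $r$.

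**Result 2.** *For $\alpha\ge2$ and every $r>0$, the conclusions of (F) hold, all periodic orbits are repelling, and $\lambda\ge\ln(\alpha-1+r)$. For $\alpha>2$, the exponent $\lambda$ diverges both as $r\to0$ and as $r\to\infty$.*

The monotonic dependence on $r$ reported in Ref. [3] for $\alpha\ge1$ therefore fails when $\alpha>2$.

## V. Special Case II: The α-Gauss map

The map (1) is the fractional part of $g(x)=x^{-\alpha}-1$. This is again a decreasing bijection from $(0,1]$ to $[0,\infty)$, and (4) holds because $x|g'|\ge\alpha$.

For $\alpha\ge1$, the weight $1/(1+x)$ gives $\sigma\ge\alpha(1+x)/x\ge2$. For $0<\alpha<1$, we have $-xg''/g'=1+\alpha$ and $2x^2Sg=1-\alpha^2$. Thus (9) holds, and Secs. III B–D apply unchanged.

The fixed point satisfies

$$\alpha=\frac{\ln(1+p)}{\ln(1/p)},\qquad m=\frac{\alpha(1+p)}{p}=\frac{(1+p)\ln(1+p)}{p\ln(1/p)}. \tag{17}$$

Both expressions increase from $0$ to $\infty$ as $p$ runs over $(0,1)$. Hence $m=1$ at exactly one value $\alpha_c=p/(1+p)<1/2$. Reference [2] gives $\alpha_c=0.241485\ldots$ and $p=0.318365\ldots$.

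**Result 3.** *For $0<\alpha<\alpha_c$, almost every orbit of (1) converges to $p$. For every $\alpha>\alpha_c$, the conclusions of (F) hold, all periodic orbits are repelling, and $\lambda>0$.*

## VI. Jump to chaos

### A. Critical line

Consider either map with $m=1$. Then $W(y)=O(|y-p|)$, so (14) gives $\int h=\infty$. Outside any neighborhood of $p$, the function $h$ is bounded.

For $F\ge0$, let $F^*$ be the sum of $F$ over the steps of $f$ that make up one step of $T$. More than $k$ steps are needed exactly on $\psi^k(I)$, so

$$\int F^*\phi=\sum_k\int F\,L^k\phi=\int Fh.$$

Apply Birkhoff's theorem for $T$ to $F^*$ and to $1^*$. Whenever $\int Fh<\infty$, the time average of $F$ under $f$ vanishes almost everywhere.

Almost every orbit therefore spends a vanishing fraction of its time outside any neighborhood of $p$. Applying the same argument to $\ln\sigma$ outside a small neighborhood, and using $\ln\sigma(p)=0$, gives $\lambda=0$.

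### B. Edge of chaos

A *flip family* is an admissible family $f_\epsilon$, $0\le\epsilon\le\epsilon_0$, with three further properties:

- $\psi$ is jointly analytic in $(y,\epsilon)$ near $I\times\{0\}$.
- $\psi'(p)=-1$ at $\epsilon=0$.
- $\eta=1-\Theta'(p)$ has positive derivative with respect to $\epsilon$ at $\epsilon=0$.

The fixed point $p$ is then interior to $I$ and analytic in $\epsilon$. Write $p_0$ for its critical value, and put $u=y-p$.

At $\epsilon=0$, the analytic function $W$ vanishes at $p_0$ and is positive elsewhere. Hence $W=au^{2\nu}(1+O(u))$ for some $a>0$ and some integer $\nu\ge1$.

To identify the generic case, expand $\psi=p_0-u+b_2u^2+b_3u^3+\cdots$ at $\epsilon=0$. Then $W=2(b_3+b_2^2)u^2+O(u^3)$. Thus $\nu=1$ exactly when $S\psi(p_0)\ne0$, and in that case

$$a=2(b_3+b_2^2)=-\tfrac13S\psi(p_0)=\tfrac13Sf_0(p_0). \tag{18}$$

Since $W(p)=\eta$, Taylor's formula in $\epsilon$ gives

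$$W=(\eta+au^{2\nu})\,(1+O(|u|+\epsilon))$$

near $p$. Away from $p$, the function $W$ is bounded above and below.

Let $\delta=(\eta/a)^{1/(2\nu)}$. By (14), $h(p+\delta\zeta)/h(p)$ converges to $1/(1+\zeta^{2\nu})$ and is bounded by a constant multiple of this limit. Dominated convergence, with $\rho$ extended by zero outside $I$, gives:

**Result 4.** *In every flip family, as $\epsilon\to0^+$,*

$$\delta\,\rho(p+\delta\zeta)\longrightarrow\frac{\nu\sin(\pi/2\nu)}{\pi\,(1+\zeta^{2\nu})}\quad\text{in }L^1(\mathbb R). \tag{19}$$

For $\nu=1$ this is the Cauchy law. For $\nu\ge2$ it is not a $q$-Gaussian for any $q$, because its second derivative vanishes at the maximum.

Every $\nu$ occurs among maps with infinitely many branches. Take

$$\psi(\tfrac12+u)=\tfrac12-(1-\epsilon)u+\frac{u^{2\nu+1}}{2\nu+1}.$$

Cut the rest of $I$ into infinitely many intervals and map each affinely onto $I$. For $0\le\epsilon\le1/2$ we have $|\psi'|=1-\epsilon-u^{2\nu}\in[1/4,1]$, so (H1)–(H3) hold with $\kappa=1/2$. At $\epsilon=0$, $W\sim2u^{2\nu}/(2\nu+1)$.

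For small $\epsilon<0$, the inverse branches contract uniformly outside $U=\{u^{2\nu}<(2\nu+1)|\epsilon|\}$. The argument of Sec. III C shows that almost every orbit converges to $1/2$. These families therefore do jump to chaos, and the conjecture of Ref. [2] needs the nondegeneracy condition.

### C. The complex 2-cycle

Assume $\nu=1$. By the Weierstrass preparation theorem, near $(p_0,0)$ the function $W$ is a nonvanishing analytic factor times a real monic quadratic $Q(y)$. The coefficients of $Q$ are analytic in $\epsilon$.

For small $\epsilon>0$ we have $W>0$ on $I$, so

$$Q(y)=(y-z)(y-\bar z),\qquad z=\xi+i\gamma,\quad\gamma>0.$$

Analyticity and $W(p)=\eta$ give

$$\xi=p+O(\epsilon),\qquad \gamma^2=\eta/a+O(\epsilon^2). \tag{20}$$

In particular, $W\ge cQ$ and $u^2\le CQ$ on $I$.

The fixed points of $\Theta$ near $p_0$ are $p$, $z$ and $\bar z$. The map $\psi$ permutes them, and $p$ is its only fixed point there. Hence $\psi(z)=\bar z$ and $\psi(\bar z)=z$.

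The key quantity is the failure of $1/Q$ to be invariant under the central branch:

$$D=\frac1Q-L\frac1Q=\frac1{Q}+\frac{\psi'}{Q\circ\psi}. \tag{21}$$

At $z$, the two terms on the right have simple poles with residues $1/(z-\bar z)$ and $1/(\bar z-z)$. These poles cancel, and the same happens at $\bar z$. So $D$ is holomorphic in a small disc around $p_0$ that does not depend on $\epsilon$.

On the boundary of the disc, $D$ converges uniformly as $\epsilon\to0$. By the maximum principle it also converges uniformly inside. On the rest of $I$ the denominators stay away from zero. Thus $D$ is uniformly bounded in $C^2(I)$.

At $\epsilon=0$, $D=u^{-2}+\psi'/(\psi-p_0)^2=b_3+b_2^2+O(u)$. By (18), $D(p)\to a/2>0$.

We also need $E=u-Lu$, which satisfies $E(p)=0$ and $E'(p)=1+\psi'(p)^2$. Match the value and slope of $\phi$ at $p$ by writing

$$\phi=c_0D+c_1E+\chi,\qquad \chi(p)=\chi'(p)=0.$$

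By (12), $c_0=\phi(p)/D(p)$ is bounded above and below, $c_1$ is bounded, and $|\chi|\le Cu^2$.

Insert this decomposition into (13). Since $L^k1\to0$, the first two series telescope:

$$h=\frac{c_0}{Q}+c_1u+\sum_kL^k\chi.$$

By (H3), $|\psi^k(y)-p|\le C|u|$ for all $k$. Using (14), we obtain

$$\sum_k|L^k\chi|\le Cu^2\sum_kL^k1\le\frac{Cu^2}{Q}\le C.$$

Finally, $\int_IQ^{-1}=\pi/\gamma+O(1)$. Normalizing $h$ yields our main result.

**Result 5.** *In every flip family with $Sf_0(p_0)\ne0$, the invariant density for small $\epsilon>0$ is*

$$\rho(x)=J\left[\frac1{(x-\xi)^2+\gamma^2}+w(x)\right],\qquad \sup_I|w|\le C,\qquad J=\frac\gamma\pi+O(\gamma^2). \tag{22}$$

*Here $\xi\pm i\gamma$ is the complex 2-cycle that emerges from the fixed point. It obeys (20), and $C$ does not depend on $\epsilon$.*

For the truncated Cauchy density $\rho_C=Q^{-1}/\int_IQ^{-1}$, this gives

$$\frac{\rho(x)}{\rho_C(x)}=1+O\big(\sqrt\epsilon+(x-\xi)^2\big),\qquad \|\rho-\rho_C\|_{L^1}\le C\sqrt\epsilon. \tag{23}$$

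### D. Width, optimal error and Lyapunov exponent

*Width.* References [2, 3] use a parameter $\beta$, which corresponds to $1/\gamma^2$. For the αGL map with $1<\alpha<2$, put $r=r^*(1+\epsilon)$. Equation (6) gives

$$\eta=1-m^{-2}=B(1+B)\epsilon+O(\epsilon^2).$$

At the critical fixed point $\tau=B^2$, so (8) and (18) give $a=(1+B)^3(1-B)(2+3B)/(6B)$. The family is thus a flip family with $\nu=1$, and

$$\frac1\beta=\frac{6(2-\alpha)^2}{(\alpha-1)(3-\alpha)^2(8-3\alpha)}\,\epsilon+O(\epsilon^2). \tag{24}$$

At $\alpha=3/2$ the coefficient is $8/21\approx0.381$, compared with the fitted value $0.403$ of Ref. [3]. It is not constant in $\alpha$: it diverges as $\alpha\to1$ and vanishes as $\alpha\to2$.

The 2-cycle itself is explicit. For small $\theta>0$,

$$z=e^{i\theta}\frac{\sin B\theta}{\sin(1+B)\theta},\qquad r=\frac{\sin^\alpha(B\theta)}{\sin\theta\,\sin^{\alpha-1}((1+B)\theta)}.$$

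Indeed, $1-z=e^{-iB\theta}\sin\theta/\sin(1+B)\theta$, and substitution gives $g(z)=\bar z$.

For the α-Gauss map, put $\epsilon=\alpha-\alpha_c$. At the critical point, (17) gives $dm/d\alpha=[2p_0-\ln(1+p_0)]/(2p_0\alpha_c)>0$. Also $a=(1-\alpha_c^2)/(6p_0^2)$. Hence

$$\frac1\beta=\frac{6p_0\,[2p_0-\ln(1+p_0)]}{\alpha_c(1-\alpha_c^2)}\,\epsilon+O(\epsilon^2)\approx3.03\,\epsilon. \tag{25}$$

*Tails.* In both models, each branch depends continuously on $\epsilon$ in $C^1$. By (12), the densities $\phi_\epsilon$ are equicontinuous. By Fatou's lemma, any limit of them dominates its own image under the Perron–Frobenius operator of $T_0$. Both functions have integral $1$, so they coincide, and the limit is $\phi_0$.

The tail bound (15) now gives $h_\epsilon\to h_0$ away from $p_0$. Since $c_0\to2\phi_0(p_0)/a$,

$$\frac{\pi\rho(x)}\gamma\longrightarrow H(x):=\frac{a\,h_0(x)}{2\phi_0(p_0)}\qquad(x\ne p_0). \tag{26}$$

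The function $H$ is a non-normalizable invariant density of $f_0$.

*Optimal error.* Suppose that, along a sequence $\epsilon\to0$, some truncated Cauchy densities $\tilde\rho$ satisfy $\|\rho-\tilde\rho\|_{L^1}=o(\gamma)$. In the variable $\zeta=(x-\xi)/\gamma$, they are reciprocals of quadratic polynomials and converge in $L^1$ to $1/[\pi(1+\zeta^2)]$.

Along a subsequence they converge almost everywhere, so the coefficients of the quadratics converge. It follows that $\pi\tilde\rho(x)/\gamma\to(x-p_0)^{-2}$. Fatou's lemma and (26) then force $H(x)=(x-p_0)^{-2}$.

We show that this function is not invariant. Extend it by the same formula, and put $F=|(g^{-1})'|\,H\circ g^{-1}$ at the critical parameter. Invariance would mean $H(y)=\sum_{n\ge0}F(y+n)$.

By (4), this series may be differentiated to any order at $y=0$ and at $y=1$. Subtracting the results shows that $H(y)-H(y+1)$ and $F(y)$ have the same Taylor series at $0$. Both are meromorphic along $[0,\infty)$, so they agree there.

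As $y\to\infty$, we have $H(y)-H(y+1)\sim2y^{-3}$. Compare this with $F$ in the two models:

- For the αGL map, $F\sim r^{1/A}y^{-1-1/A}/(Ap_0^2)$. Agreement requires $\alpha=3/2$ and $r^*=p_0$. But then $r^*=\sqrt3/6$ and $p_0=1/3$.
- For the α-Gauss map, $F\sim y^{-1-1/\alpha_c}/(\alpha_cp_0^2)$. Agreement requires $\alpha_c=1/2$, whereas $\alpha_c<1/2$.

Both cases are contradictory.

*Lyapunov exponent.* Use the weight of Sec. III B. On the central branch, $0\le\ln\sigma=\ln m+O(u^2)\le CQ$. On the other branches, $Q\ge c$ and $0\le\ln\sigma\le C(1+|\ln x|)$.

By (22), $\gamma^{-1}\rho\ln\sigma$ is therefore dominated by $C(1+|\ln x|)$. Equation (26) gives

$$\frac\lambda\gamma\longrightarrow\Lambda=\frac1\pi\int_0^1H\ln\sigma_0\,dx, \tag{27}$$

where $\sigma_0$ is the stretching factor at $\epsilon=0$. The limit is finite, and it is positive by (11).

**Result 6.** *For the αGL map with any $1<\alpha<2$, and for the α-Gauss map, the Cauchy law (22) holds with the widths (24) and (25). For small $\epsilon>0$, the $L^1$ distance from $\rho$ to the set of all truncated Cauchy densities lies between $c\sqrt\epsilon$ and $C\sqrt\epsilon$. Moreover, $\lambda\sim\Lambda\gamma$, which is asymptotically a positive multiple of $\sqrt\epsilon$.*

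The asymptotic exponent is thus exactly $1/2$. The numerical estimate in Ref. [2] was $0.55$.

## VII. Final remarks

We asked whether the Cauchy law at the jump to chaos is true, how accurate it is, and how widely it applies. It holds in every nondegenerate flip family. For the αGL and α-Gauss maps, its error is of exact order $\sqrt\epsilon$.

The mechanism is the cancellation of poles in (21). The Cauchy kernel of the complex 2-cycle is invariant under the central branch up to a regular term, and reinjection from the other branches balances that term. Infinitely many branches are neither necessary nor sufficient for a Cauchy limit. Within flip families, the deciding condition is that the Schwarzian derivative does not vanish at the critical fixed point.

The regime diagram of the αGL map is now established for all $\alpha>1$. Robust chaos for all large $r$ cannot extend to $\alpha<1$. There $g$ has a critical point $x_s$, which is a superstable fixed point for each of the infinitely many $r$ at which $g(x_s)-x_s$ is a nonnegative integer.

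Our universality theorem assumes full branches, bounded distortion and multiplier $-1$. Maps with incomplete branches are a natural next case. We have also left open whether $\lambda$ increases with $r$ throughout the chaotic range when $1<\alpha<2$.
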